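\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\vskip 10pt \noindent {\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\bdv}{b-div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}

\begin{document}
\setcounter{tocdepth}{1}

\title[The b-divisor of Jacobi forms by pencils]{The degree of the
  b-divisor of Jacobi forms by means of pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

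\begin{abstract}
A theorem of Burgos Gil, Kramer and K\"uhn states that the invariant
metric on the line bundle of Jacobi forms defines an integrable
b-divisor on the universal elliptic surface, and gives its
self-intersection.

We give a short proof. Up to a multiple of the fibre class, the
b-divisor is a limit of rescaled fibres of maps to the projective line,
and such fibres have self-intersection zero. The approximation is read
off, on all models at once, from one classical inequality between the
theta function and the Weierstrass function. The same inequality yields
the Hilbert--Samuel formula without any dimension formula for Jacobi
forms. We also recover the Chern--Weil formulas.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{Mumford}, Mumford extended automorphic bundles to toroidal
compactifications of locally symmetric varieties and showed that the
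Chern forms of their invariant metrics still compute intersection
numbers. Burgos Gil, Kramer and K\"uhn \cite{BKK} discovered that the
picture changes on the universal elliptic surface $E(N)$ of level
$N\ge3$. There the invariant metric singles out an extension of the line
bundle of Jacobi forms on each blow-up, but these extensions are not
pull-backs of one another. Their main result \cite[Theorem 4.11]{BKK}
says that, in weight $4$ and index $4$, all the extensions exist and
form an integrable b-divisor, with
\[
  \bdv(\theta_{1,1}^{8})^{2}=\frac{16Np_{N}}{3}.
\]
Here $p_N$ is the number of cusps. They also show that this b-divisor
obeys Hilbert--Samuel and Chern--Weil formulas.

We know of three routes to this number. The original one computes the
self-intersection on $E(N)$ from the adjunction formula and the
intersection matrix of the singular fibres. It then follows the
singularities of the metric through a binary tree of blow-ups, and adds
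up the corrections with a double zeta value of Tornheim \cite{Tornheim}.
Telescoping methods \cite{Kalinin} give another treatment of the last
step, and \cite{JdJ} proves an analogue for the Arakelov metric.

The second route, due to Botero, Burgos Gil, Holmes and de Jong
\cite{BBHJ1,BBHJ2}, works for abelian varieties of any dimension. It
obtains the degree from a general Chern--Weil theorem, which rests on
non-pluripolar products and the intersection theory of nef b-divisors.

The third route splits off the Hodge bundle and uses the homogeneity of
the remaining factor under multiplication by $n$. Yuan and Zhang
\cite[Theorem 6.1.3]{YZ} extend this factor to a nef adelic line bundle
by Tate's limiting argument, and the projection formula for adelic line
bundles then forces its square to vanish. One must also compare this
extension with the one defined by the metric. See \cite{BBHJ3} for the
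relation with b-divisors and \cite{BK} for the arithmetic degree.

In this paper we keep the splitting and Tate's rescaling from the third
route, and make two choices that remove the need for any theory of limit
objects. First, we start from a \emph{pencil}, namely the rational
function $\wp^{12}/\Delta^{2}$. Its composition with multiplication by
$n$ is again a rational function, so every approximating divisor has
square zero once its base points are resolved. Second, we rescale an
inequality between \emph{functions}, one of which is the norm of the
theta function. Taking orders of growth then bounds the divisors defined
by the metric on every model, with no need to know how the model was
obtained. The inequality is a crude form of the classical comparison of
the N\'eron function with the naive local height (see
\cite{SilvermanDiff}), and we prove it in a few lines.

The resulting proof occupies Section \ref{sec:main}. It uses classical
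$q$-expansions and intersection numbers of ordinary divisors on a
surface. No blow-up is computed and no series is evaluated. The only
non-zero intersection number that enters is the degree of
$\theta_{1,1}^8$ on a smooth fibre. The proof also shows that every
extension is nef, and it gives a rate of convergence (Theorem
\ref{thm:main}).

Sections \ref{sec:surface} and \ref{sec:ML} fix the notation and the
definitions. In Section \ref{sec:interpretation} we deduce the
Hilbert--Samuel and Chern--Weil formulas \cite[Theorems 5.1, 5.2 and
5.5]{BKK}. We do not revisit the separate toric example of \cite{BKK}.
No result of the papers cited above is used in the proofs.

\section{The universal elliptic surface}
\label{sec:surface}

We fix $N\ge3$. The material of this section is classical; see
\cite{Kramer} for the surface, \cite{EZ} for Jacobi forms and
\cite[Chapter I]{SilvermanBook} for $q$-expansions. For
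$(\tau,z)\in\HH\times\CC$ we write $\tau=\xi+i\eta$, $z=x+iy$ and
\[
  q=\exp(2\pi i\tau),\qquad \zeta=\exp(2\pi iz),\qquad
  t=\frac{y}{\eta}=\frac{\log|\zeta|}{\log|q|}.
\]
We also put $\log^{+}=\max(0,\log)$.

\nnpar{The surface and its boundary.}
The group $\SL_2(\ZZ)\ltimes\ZZ^2$ acts on $\HH\times\CC$ by
\[
  (\tau,z)\longmapsto(\tau',z')=
  \Big(\frac{a\tau+b}{c\tau+d},\frac{z+r\tau+s}{c\tau+d}\Big).
\]
Let $E^0(N)$ be the quotient by $\Gamma(N)\ltimes\ZZ^2$, and let
$E(N)\to X(N)$ be its smooth projective compactification with an $N$-gon
over each of the $p_N$ cusps. Put $D=E(N)\setminus E^0(N)$. The modular
invariant $j\colon X(N)\to\PP^1$ has degree
\[
  \mu:=\tfrac12[\SL_2(\ZZ):\Gamma(N)]=Np_N.
\]

The fibre over the cusp $\infty$ is covered by charts with coordinates
$(u,v)$ in which $q=(uv)^N$ and $\zeta=u^{\nu+1}v^{\nu}$, where
$0\le\nu<N$. We retain only the following property of these charts:
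\begin{equation}\label{eq:chart}
  \zeta\text{ and }q/\zeta\text{ are holomorphic, and $D$ is the zero
  set of }q.
\end{equation}
The group $\SL_2(\ZZ)$ acts on $E(N)$ and permutes the cusps
transitively. We use it to transport the charts to the other cusps. A
function invariant under $\SL_2(\ZZ)\ltimes\ZZ^2$ then has the same
expression in $q$ and $\zeta$ at every cusp.

\nnpar{Jacobi forms and the invariant metric.}
The sections of the line bundle $L_{k,m,N}$ on $E^0(N)$ are the
functions $\varphi$ that satisfy
\[
  \varphi(\tau',z')=(c\tau+d)^k
  \exp\Big(2\pi im\Big(\frac{c(z+r\tau+s)^2}{c\tau+d}
  -r^2\tau-2rz\Big)\Big)\varphi(\tau,z)
\]
for all elements of $\Gamma(N)\ltimes\ZZ^2$. The invariant metric is
\[
  \|\varphi\|=|\varphi|\,\eta^{k/2}\exp(-2\pi my^2/\eta)
  =|\varphi|\,\eta^{k/2}|q|^{mt^2}.
\]
For $m>0$, the space $J_{k,m}(\Gamma(N))$ of Jacobi forms of weight $k$
and index $m$ consists of the holomorphic sections whose expansion at
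each cusp involves only monomials $q^a\zeta^r$ with $4ma\ge r^2$, where
$a\in\frac1N\ZZ$ and $r\in\ZZ$.

\nnpar{Classical expansions.}
Let $\theta=\theta_{1,1}$ be the odd theta function. Its eighth power is
a Jacobi form of weight $4$ and index $4$ for $\SL_2(\ZZ)$, and the
triple product formula gives
\[
  \theta^8=q\zeta^{-4}\,\Pi^8,\qquad
  \Pi=\prod_{k\ge1}(1-q^k)(1-q^{k-1}\zeta)(1-q^k\zeta^{-1}).
\]
Therefore
\begin{equation}\label{eq:norm}
  \log\|\theta^8\|=(1-2t)^2\log|q|+8\log|\Pi|+2\log\eta.
\end{equation}
By \eqref{eq:chart}, the product $\Pi$ is holomorphic in the boundary
charts.

We also use $j=q^{-1}+744+\cdots$, the discriminant
$\Delta=q\prod_{k\ge1}(1-q^k)^{24}$, which has weight $12$, and the
Weierstrass function divided by $(2\pi i)^2$,
\[
  \wp=\frac1{12}+\frac{\zeta}{(1-\zeta)^2}+\sum_{k\ge1}
  \Big(\frac{q^k\zeta}{(1-q^k\zeta)^2}
  +\frac{q^k\zeta^{-1}}{(1-q^k\zeta^{-1})^2}
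  -\frac{2q^k}{(1-q^k)^2}\Big),
\]
which has weight $2$ and index $0$.

\section{Mumford--Lear extensions and b-divisors}
\label{sec:ML}

In this section we recall the definitions of \cite[Section 3]{BKK} for
the hermitian line bundle $\overline L=(L,\|\cdot\|)$, where
$L=L_{4,4,N}$, and we set up a notation for orders of growth.

\nnpar{Models and extensions.}
A \emph{model} is a smooth surface $Y$ with a proper birational morphism
to $E(N)$ such that the preimage $D_Y$ of $D$ is a normal crossing
divisor. We put $U_Y=Y\setminus D_Y$ and omit pull-backs to $Y$ from the
notation. Models are projective, and they form a directed set under
domination. Property \eqref{eq:chart} holds near every point of $D_Y$,
since it is preserved by pull-back.

\begin{definition}
  A \emph{Mumford--Lear extension} of $\overline L$ to $Y$ consists of
  an integer $e\ge1$, a line bundle $\mathcal L$ on $Y$, an isomorphism
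  $L^{\otimes e}\cong\mathcal L|_{U_Y}$ and a finite set $S\subset D_Y$,
  such that the induced metric has logarithmic growth along
  $D_Y\setminus S$. We may assume that $S$ contains the singular points
  of $D_Y$. The growth condition then says that, near each point of
  $D_Y\setminus S$, the norm of a local generator of $\mathcal L$ and
  the inverse of this norm are bounded by a power of $\log(1/|w|)$,
  where $w$ is a local equation of $D_Y$.

  The $\QQ$-divisor $\dv_Y(\theta^8)$ is $1/e$ times the divisor of
  $\theta^{8e}$ as a rational section of $\mathcal L$.
\end{definition}

\nnpar{The divisor of a real function.}
Let $g$ be a real function on a dense Zariski open subset of $Y$ and let
$A=\sum a_ZZ$ be a $\QQ$-divisor. We write $[g]=A$ if, for every prime
divisor $Z$ of $Y$, we have
\[
  g=(a_Z+o(1))\log|w|\qquad(w\to0)
\]
near all but finitely many points of $Z$, where $w$ is a local equation
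of $Z$. When it exists, $[g]$ is unique and $\QQ$-linear in $g$. Since
$\log|w|\to-\infty$,
\begin{equation}\label{eq:monotone}
  g\le g'+O(1)\quad\Longrightarrow\quad[g]\ge[g'].
\end{equation}
If $h\neq0$ is a rational function with polar divisor $\dv_\infty(h)$ on
$Y$, then
\[
  [\log|h|]=\dv(h),\qquad[\log^+|h|]=-\dv_\infty(h).
\]

\begin{lemma}\label{lem:polar}
  The divisor $P=\dv_\infty(h)$ is nef and satisfies $P^2\ge0$. If $h$
  defines a morphism $Y\to\PP^1$, then $P^2=0$.
\end{lemma}
\begin{proof}
  The divisors of zeros and of poles of $h$ are effective, linearly
  equivalent and without common component. They are disjoint if $h$ is a
  morphism.
\end{proof}

\nnpar{Integrability.}
If a Mumford--Lear extension to $Y$ exists, the growth condition gives
$\dv_Y(\theta^8)=[\log\|\theta^8\|]$. Hence this divisor does not depend
on the extension, and it is compatible with push-forward between models.

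\begin{definition}
  If $\overline L$ has a Mumford--Lear extension to every model, one
  says that it \emph{admits all Mumford--Lear extensions over $E(N)$}.
  The b-divisor $\bdv(\theta^8)$ is then the family
  $(\dv_Y(\theta^8))_Y$. It is \emph{integrable} if the net
  $\dv_Y(\theta^8)^2$ has a finite limit, which is denoted by
  $\bdv(\theta^8)^2$.
\end{definition}

\section{The b-divisor of the line bundle of Jacobi forms}
\label{sec:main}

\nnpar{Existence of the extensions.}
The same local computation works on every model.

\begin{proposition}\label{prop:exist}
  The hermitian line bundle $\overline L$ has a Mumford--Lear extension
  to every model $Y$, with $S$ the set of singular points of $D_Y$.
\end{proposition}
\begin{proof}
  Let $p\in D_Y\setminus S$ and let $w$ be a local equation of $D_Y$ at
  $p$. By \eqref{eq:chart}, we have $q=w^a$ and $\zeta=w^b$ up to units,
  with integers $a>0$ and $b\ge0$. Put $\kappa=1-2b/a$. Then
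  $\beta=\log|q\zeta^{-2}|-\kappa\log|q|$ is smooth at $p$, and
  $1-2t=\kappa+\beta/\log|q|$. So \eqref{eq:norm} becomes
  \begin{equation}\label{eq:local}
    \begin{aligned}
      \log\|\theta^8\|&=\kappa^2\log|q|+8\log|\Pi|+\rho,\\
      \rho&=2\log\eta+2\kappa\beta+\frac{\beta^2}{\log|q|}
      =2\log\log\frac1{|w|}+O(1).
    \end{aligned}
  \end{equation}
  The order of growth of $\log\|\theta^8\|$ along $D_Y\setminus S$ is
  thus rational and locally constant. Hence $C=[\log\|\theta^8\|]$
  exists. It equals the divisor of $\theta^8$ on $U_Y$, and it equals
  $\kappa^2\dv(q)+8\dv(\Pi)$ near $p$.

  Choose $e\ge1$ with $eC$ integral, and identify $L^{\otimes e}$ with
  $\mathcal O(eC)|_{U_Y}$ by sending $\theta^{8e}$ to the canonical
  section. By \eqref{eq:local}, a local generator of $\mathcal O(eC)$ at
  $p$ has norm $\exp(e\rho+O(1))$, which is comparable to
  $(\log(1/|w|))^{2e}$.
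\end{proof}

\nnpar{The N\'eron function and a sequence of pencils.}
The form $\Phi=\theta^{24}/\Delta$ has weight $0$ and index $12$. For
$n\ge1$ we put
\[
  \lambda=\log\|\Phi\|,\qquad
  f_n=\frac{\wp(\tau,nz)^{12}}{\Delta(\tau)^2},\qquad
  \psi_n=\frac{\Phi(\tau,nz)}{\Phi(\tau,z)^{n^2}}.
\]
In classical terms, $-\lambda/24$ is the N\'eron function and $\psi_n$
is a normalized power of the $n$-th division polynomial.

The substitution $z\mapsto nz$ multiplies the index by $n^2$. Thus $f_n$
and $\psi_n$ have weight and index zero, that is, they are invariant
under $\SL_2(\ZZ)\ltimes\ZZ^2$. Their expansions show that they are
meromorphic in the boundary charts, because $q^k\zeta^{\pm n}$ is
meromorphic there, and is a holomorphic multiple of $q^{k-n}$ for
$k\ge n$. Hence they are rational functions on $E(N)$.

\begin{proposition}\label{prop:estimate}
  For every $n\ge1$, the inequality
  \begin{equation}\label{eq:key}
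    \big|\,n^2\lambda+\log|\psi_n|+\log^+|f_n|\,\big|
    \le3\log^+|j|+O(1)
  \end{equation}
  holds on the complement of the $n$-torsion in $E^0(N)$.
\end{proposition}
\begin{proof}
  Since $\lambda=\log|\Phi|-24\pi y^2/\eta$, we have
  \[
    \lambda(\tau,nz)=n^2\lambda(\tau,z)+\log|\psi_n(\tau,z)|.
  \]
  The function $j$ does not depend on $z$, so \eqref{eq:key} is the case
  $n=1$ evaluated at $(\tau,nz)$.

  Let $n=1$. By invariance under $\SL_2(\ZZ)\ltimes\ZZ^2$, which
  contains $z\mapsto-z$, we may assume that $\eta\ge\sqrt3/2$ and
  $0\le t\le1/2$. Then $|\zeta|\le1$, and
  $|q^k\zeta^{\pm1}|\le|q|^{k-1/2}$ for $k\ge1$. Write $T=-\log|q|$ and
  $B=\log|1-\zeta|$. Up to bounded terms, the expansions of Section
  \ref{sec:surface} give
  \[
    \log^+|j|=T,\quad\log|\Delta|=-T,\quad\log|\Pi|=B,\quad
    \log^+|\wp|=-2B,
  \]
  the last because $\wp=\zeta(1-\zeta)^{-2}+O(1)$. Hence, again up to
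  bounded terms,
  \[
    \lambda=24B+\big(1-3(1-2t)^2\big)T,\qquad
    -24B\le\log^+|f_1|\le-24B+2T.
  \]
  The coefficient $1-3(1-2t)^2$ lies in $[-2,1]$. So
  $\lambda+\log^+|f_1|$ lies between $-2T-O(1)$ and $3T+O(1)$.
\end{proof}

\nnpar{The self-intersection.}

\begin{theorem}\label{thm:main}
  The hermitian line bundle $\overline L$ admits all Mumford--Lear
  extensions over $E(N)$, the b-divisor $\bdv(\theta^8)$ is integrable,
  and
  \[
    \bdv(\theta^8)^2=\frac{16Np_N}{3}.
  \]
  More precisely, $\dv_Y(\theta^8)$ is nef on every model $Y$, and if
  $f_n$ defines a morphism $Y\to\PP^1$, then
  \begin{equation}\label{eq:rate}
    0\le\dv_Y(\theta^8)^2-\frac{16Np_N}{3}\le\frac{16Np_N}{n^2}.
  \end{equation}
\end{theorem}
\begin{proof}
  The first assertion is Proposition \ref{prop:exist}. Fix a model $Y$
  and consider on it the divisors
  \[
    C=\dv_Y(\theta^8),\quad F=\dv_\infty(j),\quad
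    P_n=\dv_\infty(f_n),\quad M=3C-F.
  \]
  The divisor $F$ is supported on $D_Y$, where it has the local equation
  $q$. Since $\lambda=3\log\|\theta^8\|-\log(\eta^6|\Delta|)$, we get
  $[\lambda]=M$. Applying \eqref{eq:monotone} to \eqref{eq:key}, we find
  \begin{equation}\label{eq:sandwich}
    -3F\le V_n\le3F,\qquad\text{where }V_n=n^2M+\dv(\psi_n)-P_n.
  \end{equation}
  Thus the $V_n$ are supported on $D_Y$, with coefficients bounded
  independently of $n$. The numerical class of $M$ is therefore the
  limit of the classes of $P_n/n^2$. By Lemma \ref{lem:polar}, $M$ is
  nef and $M^2\ge0$. Hence $C=(M+F)/3$ is nef too.

  The divisor $F$ is linearly equivalent to a general fibre of
  $j\colon Y\to\PP^1$. Such a fibre misses $D_Y$ and consists of $\mu$
  elliptic curves, on each of which $\theta^8$ has one zero, of order
  $8$. So $F^2=V_n\cdot F=0$ and $C\cdot F=8\mu$, whence
  \begin{equation}\label{eq:degrees}
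    M\cdot F=24\mu,\qquad P_n\cdot F=24\mu n^2,\qquad
    C^2=\frac{16\mu}{3}+\frac{M^2}{9}.
  \end{equation}

  Assume now that $f_n$ is a morphism on $Y$, so that $P_n^2=0$. Since
  $n^2M+P_n$ is nef and $3F-V_n$ is effective,
  \begin{align*}
    n^4M^2&=(n^2M+P_n)\cdot(n^2M-P_n)=(n^2M+P_n)\cdot V_n\\
    &\le3\,(n^2M+P_n)\cdot F=144\mu n^2.
  \end{align*}
  Together with \eqref{eq:degrees}, this proves \eqref{eq:rate}.

  For each $n$, finitely many point blow-ups of $E(N)$ give a model on
  which $f_n$ is a morphism, and $f_n$ remains a morphism on every model
  that dominates this one. So \eqref{eq:rate} shows that the net
  $\dv_Y(\theta^8)^2$ converges to $16Np_N/3$.
\end{proof}

\begin{remark}
  The same computation covers every weight and index. The section
  $\Delta^k\Phi^m$ of $L_{k,m,N}^{\otimes12}$ has divisor $kF+mM$ on
  $Y$, and the square of this divisor tends to $48km\mu$. Dividing by
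  $12^2$ gives the degree $kmNp_N/3$ for $L_{k,m,N}$.
\end{remark}

\section{Interpretation of the self-intersection}
\label{sec:interpretation}

In this section we prove the three formulas by which \cite{BKK} relates
the b-divisor to Jacobi forms and to the curvature of the metric.

\nnpar{The Hilbert--Samuel formula.}
In \cite{BKK} this formula is obtained by comparison with the exact
dimension formula of \cite{Kramer} and an estimate for class numbers. We
derive it from \eqref{eq:key} instead. The first step is the familiar
translation of the Fourier condition into a growth condition; see
\cite{BBHJ2} for a version for cusp forms of any degree.

Put $g=(\lambda-\log^+|j|)/3$. This function is invariant under
$\SL_2(\ZZ)\ltimes\ZZ^2$, and
\begin{equation}\label{eq:g}
  g=\log\big(|\theta^8|\,|q|^{4t^2}\big)+O(1)
  \qquad\text{for }\eta\ge\sqrt3/2.
\end{equation}

\begin{lemma}\label{lem:growth}
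  For $\ell\ge1$, division by $\theta^{8\ell}$ identifies
  $J_{4\ell,4\ell}(\Gamma(N))$ with the space of rational functions $h$
  on $E(N)$ such that $\log|h|+\ell g$ is bounded above.
\end{lemma}
\begin{proof}
  Put $m=4\ell$ and let $\varphi=\sum c(a,r)q^a\zeta^r$ be a holomorphic
  section of $L_{m,m,N}$. We claim that the Fourier condition at
  $\infty$ holds if and only if $|\varphi||q|^{mt^2}$ is bounded for
  $\eta\ge\sqrt3/2$. The terms of $\varphi\,|q|^{mt^2}$ have absolute
  value
  \[
    |c(a,r)|\,|q|^{a+rt+mt^2},
  \]
  and $4ma\ge r^2$ means that the exponent is non-negative for all real
  $t$. If this holds for every non-zero term, then the sum of the
  absolute values is non-increasing in $\eta$ for fixed $t$. That sum is
  bounded for $\eta=\sqrt3/2$ and $0\le t\le1$, and this range of $t$
  suffices by the invariance of $\|\varphi\|$. Conversely, a bound for
  $|\varphi||q|^{mt^2}$ bounds each term, by integration over $\xi$ and
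  $x$. Letting $\eta\to\infty$ with $t$ fixed proves the claim.

  Write $\varphi=h\theta^{8\ell}$. By \eqref{eq:g} and the claim,
  applied at all cusps, $\varphi$ is a Jacobi form if and only if
  $\log|h|+\ell g$ is bounded above. In that case $h$ is rational.
  Indeed, $t$ is bounded near each point of $D$ by \eqref{eq:chart}, so
  $\varphi$ times a power of $q$ is bounded there, and $\varphi$ is
  meromorphic along $D$. Finally, if $h$ is any rational function with
  $\log|h|+\ell g$ bounded above, then $h\theta^{8\ell}$ is locally
  bounded on $\HH\times\CC$, hence holomorphic.
\end{proof}

\begin{theorem}
  We have
  \[
    \lim_{\ell\to\infty}
    \frac{\dim J_{4\ell,4\ell}(\Gamma(N))}{\ell^2/2}=\bdv(\theta^8)^2.
  \]
\end{theorem}
\begin{proof}
  Fix $n\ge2$ and a model $Y$ on which $f_n$ is a morphism. Put
  \begin{align*}
    g_\pm&=-\frac{\log^+|f_n|+\log|\psi_n|}{3n^2}
    -\Big(\frac13\pm\frac1{n^2}\Big)\log^+|j|,\\
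    A_\pm&=[g_\pm]=\frac{P_n-\dv(\psi_n)}{3n^2}
    +\Big(\frac13\pm\frac1{n^2}\Big)F.
  \end{align*}
  Inequality \eqref{eq:key} says that $g_+-O(1)\le g\le g_-+O(1)$.
  Since $f_n$ and $j$ are morphisms, near every point of $Y$ the
  function $g_\pm$ is, up to a bounded term, the logarithm of the
  absolute value of a local equation of $A_\pm$. As $Y$ is compact,
  $\log|h|+\ell g_\pm$ is bounded above exactly when
  $\dv(h)+\ell A_\pm\ge0$. Lemma \ref{lem:growth} now gives
  \[
    h^0(Y,\lfloor\ell A_-\rfloor)\le\dim J_{4\ell,4\ell}(\Gamma(N))
    \le h^0(Y,\lfloor\ell A_+\rfloor).
  \]
  By the asymptotic Riemann--Roch theorem \cite[Corollary
  1.4.41]{Lazarsfeld}, a nef $\QQ$-divisor $A$ on $Y$ satisfies
  $h^0(Y,\lfloor\ell A\rfloor)=A^2\ell^2/2+O(\ell)$. By Lemma
  \ref{lem:polar} and \eqref{eq:degrees}, the divisors $A_\pm$ are nef
  and $A_\pm^2=16\mu/3\pm16\mu/n^2$. We conclude by letting first $\ell$
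  and then $n$ tend to infinity.
\end{proof}

\nnpar{Chern--Weil theory.}
The Chern form of $\overline L$ on $E^0(N)$ is
\begin{equation}\label{eq:c1}
  \begin{aligned}
    c_1(\overline L)&=\frac{i}{2\pi}\partial\bar\partial
    \Big(\frac{16\pi y^2}{\eta}-4\log\eta\Big)\\
    &=\frac{4i}{\eta}(\dd z-t\,\dd\tau)\wedge(\dd\bar z-t\,\dd\bar\tau)
    +\frac{i}{2\pi\eta^2}\,\dd\tau\wedge\dd\bar\tau.
  \end{aligned}
\end{equation}
In particular it is semipositive.

\begin{theorem}
  We have $\int_{E^0(N)}c_1(\overline L)^{\wedge2}=\bdv(\theta^8)^2$.
\end{theorem}
\begin{proof}
  By \eqref{eq:c1},
  \[
    c_1(\overline L)^{\wedge2}=\frac{16}{\pi}\,
    \frac{\dd x\wedge\dd y}{\eta}\wedge\frac{\dd\xi\wedge\dd\eta}{\eta^2}.
  \]
  Each fibre has area $\eta$, and $\Gamma(N)\backslash\HH$ has
  hyperbolic area $\mu\pi/3$. So the integral is $16\mu/3$, and Theorem
  \ref{thm:main} applies.
\end{proof}

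\nnpar{Intersections with curves.}
Let $Z\subset E(N)$ be an irreducible curve not contained in $D$, and
let $\bdv(Z)=(Z_Y)_Y$ be the family of its strict transforms.

\begin{theorem}
  The net $\dv_Y(\theta^8)\cdot Z_Y$ is eventually constant, and its
  limit is
  \[
    \bdv(\theta^8)\cdot\bdv(Z)=\int_{Z\setminus D}c_1(\overline L).
  \]
\end{theorem}
\begin{proof}
  Choose a model $Y$ on which $Z_Y$ is smooth, avoids the singular set
  $S$ of $D_Y$, and meets $D_Y$ transversally. Put $C=\dv_Y(\theta^8)$.
  If $Y'$ dominates $Y$, pulling back \eqref{eq:local} shows that
  $\dv_{Y'}(\theta^8)$ agrees with the pull-back of $C$ over
  $Y\setminus S$. By the projection formula,
  $\dv_{Y'}(\theta^8)\cdot Z_{Y'}=C\cdot Z_Y$.

  Let $eC$ be integral and let $\|\cdot\|_0$ be a smooth metric on
  $\mathcal O(eC)$. Its Chern form has integral $eC\cdot Z_Y$ over
  $Z_Y$. The function $\log(\|\cdot\|/\|\cdot\|_0)$ is smooth on
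  $Z_Y\setminus D_Y$. Near a point of $Z_Y\cap D_Y$ it is $e\rho$ plus a
  smooth function, with $\rho$ as in \eqref{eq:local}. In the coordinate
  $w$ on $Z_Y$, its first derivatives are therefore
  $O\big(1/(|w|\log(1/|w|))\big)$. So the boundary terms in Stokes'
  theorem over the circles $|w|=\varepsilon$ tend to zero, and the Chern
  forms of the two metrics have the same integral over $Z_Y$. The
  integral of $c_1(\overline L)$ converges absolutely because this form
  is semipositive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHJ1}
A.~M. Botero, J.~I. Burgos Gil, D.~Holmes, and R.~de Jong,
\emph{Chern--Weil and Hilbert--Samuel formulae for singular hermitian
line bundles}, arXiv:2112.09007.

\bibitem{BBHJ2}
A.~M. Botero, J.~I. Burgos Gil, D.~Holmes, and R.~de Jong,
\emph{Rings of Siegel--Jacobi forms of bounded relative index are not
finitely generated}, arXiv:2203.14583.

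\bibitem{BBHJ3}
A.~M. Botero, J.~I. Burgos Gil, D.~Holmes, and R.~de Jong,
\emph{Pure extension of the theta divisor over the moduli space of
abelian varieties}, arXiv:2602.22162.

\bibitem{BK}
J.~I. Burgos Gil and J.~Kramer, \emph{On the height of the universal
abelian variety}, arXiv:2403.11745.

\bibitem{BKK}
J.~I. Burgos Gil, J.~Kramer, and U.~K\"uhn, \emph{The singularities of
the invariant metric on the line bundle of Jacobi forms},
arXiv:1405.3075.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progress in
Mathematics, vol.~55, Birkh\"auser, 1985.

\bibitem{JdJ}
M.~Jespers and R.~de Jong, \emph{Chern--Weil theory for line bundles
with the family Arakelov metric}, arXiv:1709.08442.

\bibitem{Kalinin}
N.~Kalinin, \emph{Evaluation of lattice sums via telescoping over
topographs}, arXiv:2510.02082.

\bibitem{Kramer}
J.~Kramer, \emph{A geometrical approach to the theory of Jacobi forms},
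Compositio Math. \textbf{79} (1991), 1--19.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem{Mumford}
D.~Mumford, \emph{Hirzebruch's proportionality theorem in the
non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem{SilvermanDiff}
J.~H. Silverman, \emph{The difference between the Weil height and the
canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990),
723--743.

\bibitem{SilvermanBook}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic
curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{Tornheim}
L.~Tornheim, \emph{Harmonic double series}, Amer. J. Math. \textbf{72}
(1950), 303--314.

\bibitem{YZ}
X.~Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective
varieties}, arXiv:2105.13587.

\end{thebibliography}

\end{document}
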